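\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\GRHs}{\mathrm{GRH}^{\flat}}

\title{Large error terms in Goldbach's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_k(n)$ be the error in the Hardy--Littlewood formula for the weighted number of ways to write $n$ as a sum of $k$ primes. For $k\ge5$, the generalized Riemann hypothesis implies the best possible bound $E_k(n)\ll n^{k-3/2}$. We prove unconditionally that this bound is false for three primes: $E_3(n)/n^{3/2}$ is unbounded in both directions, and is infinitely often below $-(\frac1{4\pi}-\eps)(\log\log\log n)^2$. For two primes, we improve the omega result of Montgomery and Vaughan by a factor $(\log\log n)^{1/2}$.
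\end{abstract}
\maketitle

\section{Introduction and statement of results}

For integers $k\ge2$ and $n\ge1$, put
\[
R_k(n):=\sum_{m_1+\dots+m_k=n}\Lambda(m_1)\cdots\Lambda(m_k),
\qquad
\Sing_k(n):=\sum_{q\ge1}\frac{\mu(q)^k}{\phi(q)^k}\,c_q(n),
\]
where $c_q(n)$ is Ramanujan's sum, and consider the error term
\[
E_k(n):=R_k(n)-\Sing_k(n)\frac{n^{k-1}}{(k-1)!}.
\]
Hardy and Littlewood~\cite{HL} showed that $E_3(n)=o(n^2)$ under a weak form of the generalized Riemann hypothesis (GRH), and Vinogradov~\cite{Vi} removed the hypothesis. The finer behaviour of $E_k(n)$, and its relation to the zeros of Dirichlet $L$-functions, is the subject of~\cite{MV1,FG,Gr,LZ,BR,Pi} among many other papers. See also~\cite{CHHL} for the parallel problem of prime pairs.

The study of lower bounds goes back to Montgomery and Vaughan~\cite{MV1} in 1973 (see also~\cite{FG}). To our knowledge, the largest orders of magnitude established so far are
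\begin{equation}\label{known omega}
E_2(n)=\Omega\big(n^{1/2}\log n\big),\qquad E_k(n)=\Omega\big(n^{k-3/2}\big)\quad(k\ge3).
\end{equation}
Friedlander and Goldston~\cite{FG} (see also~\cite{LZ}) proved under GRH that the second estimate is the truth for $k\ge5$, that is,
\begin{equation}\label{upper}
E_k(n)\ll n^{k-3/2}.
\end{equation}
Up to powers of $\log n$, they obtained the same bound for $k=4$, and in mean square for $k=3$. This leaves open whether~\eqref{upper} is also the correct error term in Vinogradov's three primes theorem. We show that it is not.

\begin{theorem}\label{thm main}
As $n$ runs over the odd integers, $E_3(n)/n^{3/2}$ is unbounded both above and below.
\end{theorem}

The proof gives rates of growth, and in the negative direction we expect our rate to be of the correct order. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theorem}\label{thm precise}
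As $n$ runs over the odd integers, we have
\begin{equation}\label{negative}
\liminf_{n\to\infty}\frac{E_3(n)}{n^{3/2}(\log_3n)^2}\le-\frac1{4\pi}
\end{equation}
and
\begin{equation}\label{positive}
E_3(n)=\Omega_+\Big(n^{3/2}\,\frac{\log_3n}{\log_4n}\Big).
\end{equation}
Both statements remain true if the sum defining $R_3(n)$ is restricted to primes.
\end{theorem}

\begin{remark}
The following heuristic is not used in the proofs. For squarefree $q$, let
\begin{equation}\label{kappa}
\kappa(q):=\prod_{p\mid q}(p^2-3p+3).
\end{equation}
Keeping only the terms of the circle method that are linear in the zeros $\frac12+i\gamma_\chi$ of $L(s,\chi)$, one expects that
\begin{equation}\label{model}
\frac{E_3(n)}{n^{3/2}}\approx-3\Sing_3(n)\sum_{q\ge1}\frac{\mu(q)^2}{\kappa(q)}
\ssum_{\chi\bmod q}\overline\chi(n)\sum_{\gamma_\chi}
\frac{n^{i\gamma_\chi}}{(\frac12+i\gamma_\chi)(\frac32+i\gamma_\chi)},
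\end{equation}
where the star restricts to primitive characters. If the phases $n^{i\gamma_\chi}$ with $\gamma_\chi>0$ behave independently, then roughly $\log_2x$ of them can be prescribed with $n\le x$. This accounts for the conductors up to about $(\log_2x)^{1/2}$, and suggests that the ratio in~\eqref{negative} has upper and lower limits
\[
\pm\frac3{16\pi}\int_{\mathbb R}\frac{dt}{|\frac12+it|\,|\frac32+it|}=\pm0.201\ldots,
\]
to be compared with $\frac1{4\pi}=0.079\ldots$. Thus~\eqref{negative} should be sharp apart from the constant, while~\eqref{positive} falls short of the expected order. For $(\psi(x)-x)/x^{1/2}$, a similar model led Montgomery~\cite{Mo} to conjecture the maximal order $(\log_3x)^2$, whereas Littlewood's theorem~\cite{Li} gives $\log_3x$.
\end{remark}

We also improve the first estimate in~\eqref{known omega}, though here we do not expect our bound to be sharp.

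\begin{theorem}\label{thm binary}
As $n$ runs over the even integers, we have
\[
E_2(n)=\Omega\big(n^{1/2}\log n\,(\log_2n)^{1/2}\big).
\]
This remains true if the sum defining $R_2(n)$ is restricted to primes.
\end{theorem}

All three theorems are unconditional, and their proofs have two steps. The first is to show that a one-sided bound of size $n^{k-3/2+\eps}$ for $E_k(n)$ forces GRH for every character of squarefree conductor. These are the only characters that we need. Implications of this type appear in~\cite{FG,Gr}; we obtain ours by extracting a root of the generating function, as Bhowmik and Ruzsa~\cite{BR} do for averages of $R_2(n)$.

In the second step we may assume this part of GRH. The approximation~\eqref{model} is not known for individual $n$, but a version of it can be proved on average over a residue class modulo $D=\prod_{p\le z}p$. Littlewood's argument~\cite{Li} does not apply to any single $L$-function, because each inner sum in~\eqref{model} converges absolutely. However, the characters of conductor $q$ together have weight about $(\log q)/q$, and the sum over $q$ diverges. (For $k$ primes the weight is about $q^{2-k}\log q$, so nothing similar happens when $k\ge4$.) We exploit this by synchronizing the low zeros of many $L$-functions at once, so that the gain comes from the conductors. This technique is due to Fiorilli and Martin~\cite{FM}, who applied it to the variance of primes in progressions.

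Only a tiny proportion of the characters modulo $D$ can be synchronized. In the class $1\bmod D$ we discard the others by positivity, in the spirit of Soundararajan~\cite{So}, and this gives~\eqref{negative}. For~\eqref{positive} we use the class $2\bmod D/2$. There the functional equation shows that, when all phases equal~$1$, the sum over zeros has the opposite sign, owing to the prime~$2$. The use of such values at a small argument in oscillation problems goes back to Kaczorowski~\cite{Ka}.

For two primes we take $n\equiv0\bmod D$. This multiplies the contribution of each character of conductor coprime to $D$ by $D/\phi(D)$, while such conductors have density $\phi(D)/D$. The mean square therefore gains a factor $D/\phi(D)$, which can be made as large as $\log_2n$.

The first step is carried out in Section~\ref{sec GRH}. Theorems~\ref{thm main} and~\ref{thm precise} are proved at the end of Section~\ref{sec three}, and Theorem~\ref{thm binary} at the end of Section~\ref{sec two}.

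\section{Goldbach error terms and GRH}\label{sec GRH}

We write $\GRHs$ for the assertion that all nontrivial zeros of $L(s,\chi)$ have real part $\frac12$ whenever $\chi$ is primitive of squarefree conductor. The trivial character, of conductor~$1$, counts as primitive. In this section we show that $\GRHs$ holds if any of our theorems fails. The standard facts that we use about Gauss sums and $L$-functions can be found in~\cite[Chapters 9--15]{MV2}. Zeros are counted with multiplicity, and a star on a sum restricts it to primitive characters or to reduced residues.

With $e(t):=e^{2\pi it}$, define for $X>0$
\begin{gather*}
F(X,\alpha):=\sum_{m\ge1}\Lambda(m)e(m\alpha)e^{-m/X},\qquad
\Psi(X,\chi):=\sum_{m\ge1}\Lambda(m)\chi(m)e^{-m/X},\\
\E_k(X,\alpha):=\sum_{n\ge1}E_k(n)e(n\alpha)e^{-n/X}.
\end{gather*}

\begin{lemma}\label{lem generating}
Let $k\in\{2,3\}$, $X\ge2$ and $(b,r)=1$. Then
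\[
\E_k\Big(X,\frac br\Big)=F\Big(X,\frac br\Big)^k-\Big(\frac{\mu(r)X}{\phi(r)}\Big)^k+O\big(rX^{k-3/4}\big).
\]
\end{lemma}

\begin{proof}
The generating function of $R_k(n)$ is $F^k$, so it remains to evaluate
\begin{equation}\label{singular sum}
\sum_{q\ge1}\frac{\mu(q)^k}{\phi(q)^k}\sum_{n\ge1}\frac{n^{k-1}}{(k-1)!}\,c_q(n)\,e\Big(\frac{bn}r\Big)e^{-n/X}.
\end{equation}
We have $|c_q(n)|\le(q,n)$, and the sum of $n^{k-1}e^{-n/X}$ over the multiples of $d$ is $\ll X^k/d$. Hence~\eqref{singular sum} converges absolutely, and the terms with $q>X$ contribute
\[
\ll X^k\sum_{q>X}\frac{\mu(q)^22^{\omega(q)}}{\phi(q)^2}\ll X^{k-3/4}.
\]
For $q\le X$ we use Lipschitz's formula $\sum_{n\ge1}n^{k-1}e^{-ns}/(k-1)!=\sum_{j\in\mathbb Z}(s+2\pi ij)^{-k}$, valid for $\Re(s)>0$. It turns the inner sum in~\eqref{singular sum} into
\[
\sum_{\substack{a\in\mathbb Z\\(a,q)=1}}\Big(\frac1X+2\pi i\Big(\frac aq-\frac br\Big)\Big)^{-k}.
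\]
The term $a/q=b/r$ occurs only for $q=r$, and equals $X^k$. The other differences $a/q-b/r$ have absolute value at least $1/(qr)$ and are at least $1/q$ apart, so they contribute $\ll\min(X,qr)^k+q^k\ll qrX^{k-1}$. Summing over $q\le X$ gives an error $O(rX^{k-1}\log X)$. Finally, if $r>X$ then $(X/\phi(r))^k$ is itself smaller than the stated error term.
\end{proof}

Suppose that $\chi$ is primitive modulo $q$, and that all nontrivial zeros $\frac12+i\gamma_\chi$ of $L(s,\chi)$ lie on the critical line. We then define, for real $y$,
\[
Z_\chi(y):=\sum_{\gamma_\chi}\Gamma(\tfrac12+i\gamma_\chi)e^{i\gamma_\chi y}.
\]
Note that $Z_{\overline\chi}=\overline{Z_\chi}$. There are $O(\log(q(|t|+2)))$ ordinates in $[t,t+1]$, and $|\Gamma(\frac12+it)|^2=\pi/\cosh(\pi t)$. Therefore
\begin{equation}\label{zero tail}
\sum_{|\gamma_\chi|\ge u}|\Gamma(\tfrac12+i\gamma_\chi)|\ll e^{-u}\log2q\qquad(u\ge0),
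\end{equation}
and in particular $Z_\chi(y)\ll\log2q$.

\begin{lemma}\label{lem explicit}
For $\chi$ as above and $X>0$,
\begin{equation}\label{exact}
\Psi(X,\chi)=\mathbf 1_{q=1}X-X^{1/2}Z_\chi(\log X)-\frac1{2\pi i}\int_{(1/4)}\frac{L'}L(s,\chi)\Gamma(s)X^s\,ds,
\end{equation}
and the integral is $O(X^{1/4}\log2q)$.
\end{lemma}

\begin{proof}
Write $\Psi(X,\chi)=-\frac1{2\pi i}\int_{(2)}\frac{L'}L(s,\chi)\Gamma(s)X^s\,ds$ and move the contour to $\Re(s)=\frac14$. This line is at distance at least $\frac14$ from all zeros and poles of $L(s,\chi)$, so on it $\frac{L'}L(s,\chi)\ll\log(q(|s|+2))$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop GRH}
Let $k\in\{2,3\}$ and $\delta\in\{1,-1\}$. Suppose that for each $\eps>0$ there is a constant $C_\eps$ such that $\delta E_k(n)\le C_\eps n^{k-3/2+\eps}$ for all $n\ge1$. Then $\GRHs$ holds.
\end{proposition}

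\begin{proof}
Let $X\ge2$ and $P(X):=F(X,0)$. By the hypothesis and Lemma~\ref{lem generating}, $\delta(P(X)^k-X^k)$ is bounded above by a constant times $X^{k-1/2+\eps}$. Since $P\ge0$, the second factor in
\[
P^k-X^k=(P-X)(P^{k-1}+\dots+X^{k-1})
\]
is at least $X^{k-1}$. Thus $G(X):=CX^{1/2+\eps}-\delta(P(X)-X)$ is nonnegative for a suitable $C$. For $\Re(s)$ large, $\int_2^\infty G(X)X^{-s-1}\,dX$ differs by an entire function from
\[
\frac{C\,2^{1/2+\eps-s}}{s-\frac12-\eps}+\delta\Big(\Gamma(s)\frac{\zeta'}\zeta(s)+\frac{2^{1-s}}{s-1}\Big).
\]
This function has no singularity at any real $s>\frac12+\eps$. By Landau's theorem, the Mellin transform of a nonnegative function is singular at its abscissa of convergence. So the integral is holomorphic for $\Re(s)>\frac12+\eps$. As $\eps$ is arbitrary, the Riemann hypothesis holds.

Lemmas~\ref{lem explicit} and~\ref{lem generating} now give $\E_k(X,0)\ll X^{k-1/2}$. Consequently, for every $\alpha$,
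\[
|\E_k(X,\alpha)|\le\sum_{n\ge1}|E_k(n)|e^{-n/X}
=2\sum_{n\ge1}\max\big(\delta E_k(n),0\big)e^{-n/X}-\delta\E_k(X,0)\ll_\eps X^{k-1/2+\eps}.
\]
Fix a squarefree $q>1$ and $b$ coprime to $q$, and write $F=F(X,b/q)$ and $F_0=\mu(q)X/\phi(q)$. By Lemma~\ref{lem generating}, $F^k-F_0^k\ll_{q,\eps}X^{k-1/2+\eps}$. By the prime number theorem in progressions, $F\sim F_0$ as $X\to\infty$, so that $F^{k-1}+\dots+F_0^{k-1}\sim kF_0^{k-1}$. It follows that $F-F_0\ll_{q,\eps}X^{1/2+\eps}$. For primitive $\chi\bmod q$ we deduce that
\[
\Psi(X,\chi)=\frac1{\tau(\overline\chi)}\ssum_{b\bmod q}\overline\chi(b)\Big(F\Big(X,\frac bq\Big)-F_0\Big)\ll_{q,\eps}X^{1/2+\eps}.
\]
Hence $-\Gamma(s)\frac{L'}L(s,\chi)=\int_0^\infty\Psi(X,\chi)X^{-s-1}\,dX$ is holomorphic for $\Re(s)>\frac12$, as required.
\end{proof}

We close this section by disposing of prime powers and of integers of the wrong parity. Let $R_k^\circ(n)$ be the part of $R_k(n)$ in which all the $m_i$ are prime.

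\begin{lemma}\label{lem prime powers}
For $n\ge2$ we have $R_2(n)-R_2^\circ(n)\ll n^{1/2}\log n$ and $R_3(n)-R_3^\circ(n)\ll n^{3/2}$. Moreover, if $k\in\{2,3\}$ and $n\not\equiv k\bmod2$, then $E_k(n)\ll n^{k-2}(\log n)^2$.
\end{lemma}

\begin{proof}
The first bound follows from Chebyshev's estimates. So does the last, since in that case $\Sing_k(n)=0$ and one of the $m_i$ is a power of~$2$. For the second, the upper bound sieve gives $R_2(m)\ll m\sum_{d\mid m}\mu(d)^2/d$. Cubes and higher powers contribute $O(n^{4/3+\eps})$ to $R_3(n)$, and the divisors $d>n^{1/4}$ contribute $O(n^{3/4+\eps})$ to this bound for $R_2(m)$ when $m\le n$. Thus
\[
R_3(n)-R_3^\circ(n)\ll n^{3/2}+n\sum_{d\le n^{1/4}}\frac{\mu(d)^2}d\sum_{\substack{p\le n^{1/2}\\p^2\equiv n\bmod d}}\log p .
\]
The inner sum is $\ll2^{\omega(d)}n^{1/2}/\phi(d)$ by the Brun--Titchmarsh inequality, and the resulting sum over $d$ converges.
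\end{proof}

\section{Three primes and the synchronization of low zeros}\label{sec three}

In the lemmas and propositions of this section and the next, we assume $\GRHs$. We let $z$ be a large parameter, to which all $o(1)$ terms refer, and we put
\[
D:=\prod_{p\le z}p\le4^z .
\]
If $\chi$ is induced by the primitive character $\chi^*$, we write $Z_\chi:=Z_{\chi^*}$. We begin by isolating the part of $\E_k$ that is linear in the zeros.

\begin{lemma}\label{lem linear}
Let $k\in\{2,3\}$ and $X\ge2$. If $r$ is squarefree and $(b,r)=1$, then
\[
\E_k\Big(X,\frac br\Big)=-kX^{k-1/2}\frac{\mu(r)^{k-1}}{\phi(r)^k}\sum_{\chi\bmod r}\tau(\overline\chi)\chi(b)Z_\chi(\log X)+O\big(r^2X^{k-3/4}\big).
\]
\end{lemma}

\begin{proof}
For $(m,r)=1$ we have $e(bm/r)=\phi(r)^{-1}\sum_\chi\tau(\overline\chi)\chi(bm)$. Here $|\tau(\overline\chi)|\le r^{1/2}$, and the principal character has Gauss sum $\mu(r)$. The terms with $(m,r)>1$ contribute $O(\log2r\log X)$ to each of $F(X,b/r)$ and $\Psi(X,\chi^*)$. By Lemma~\ref{lem explicit},
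\[
\Delta:=F\Big(X,\frac br\Big)-\frac{\mu(r)X}{\phi(r)}
=-\frac{X^{1/2}}{\phi(r)}\sum_{\chi\bmod r}\tau(\overline\chi)\chi(b)Z_\chi(\log X)+O\big(rX^{1/4}\big).
\]
In particular $\Delta\ll rX^{1/2}$, and trivially $\Delta\ll X$. The claim follows, since Lemma~\ref{lem generating} gives
\[
\E_k\Big(X,\frac br\Big)=k\Big(\frac{\mu(r)X}{\phi(r)}\Big)^{k-1}\Delta+O\big(X^{k-2}|\Delta|^2+rX^{k-3/4}\big).\qedhere
\]
\end{proof}

This yields an averaged form of~\eqref{model}. With $\kappa$ as in~\eqref{kappa}, define
\[
T(y,a):=\sum_{q\mid D}\frac1{\kappa(q)}\ssum_{\chi\bmod q}\overline\chi(a)Z_\chi(y),
\qquad
C_D:=\prod_{p\mid D}\Big(1+\frac1{(p-1)^3}\Big).
\]
Pairing $\chi$ with $\overline\chi$ shows that $T(y,a)$ is real. Only odd $q$ contribute to it, because an even squarefree modulus has no primitive characters. Note also that $C_D\asymp1$.

\begin{lemma}\label{lem progression}
For $(a,D)=1$ and $X\ge2$,
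\[
D\sum_{n\equiv a\bmod D}E_3(n)e^{-n/X}=-3C_DX^{5/2}\,T(\log X,a)+O\big(D^3X^{9/4}\big).
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\sum_{r\mid D}\ \ssum_{b\bmod r}e\Big(-\frac{ab}r\Big)\E_3\Big(X,\frac br\Big).
\]
We insert Lemma~\ref{lem linear}. The sum of $\chi(b)e(-ab/r)$ over $b$ is $\overline\chi(a)\overline{\tau(\overline\chi)}$. Since $r$ is squarefree, $|\tau(\overline\chi)|^2$ is the conductor of $\chi$. A primitive character of conductor $q$ therefore appears with the weight
\[
q\sum_{r\,:\,q\mid r\mid D}\frac1{\phi(r)^3}=C_D\prod_{p\mid q}\frac p{(p-1)^3+1}=\frac{C_D}{\kappa(q)}.\qedhere
\]
\end{proof}

There are $\prod_{p\mid q}(p-2)$ primitive characters to a squarefree modulus $q$. Their total weight in $T(y,a)$ is thus
\[
g(q):=\mu(q)^2\prod_{p\mid q}\frac{p-2}{p^2-3p+3},
\]
and we need the following estimates for this function.

\begin{lemma}\label{lem weights}
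We have $\sum_{q\mid D}g(q)\asymp\log z$. For $j\in\{1,2\}$ and $u\ge0$,
\begin{equation}\label{Rankin}
\sum_{q\mid D}g(q)(\log2q)^j\ll(\log z)^{j+1},
\qquad
\sum_{\substack{q\mid D\\q>z^u}}g(q)\log2q\ll e^{-u}(\log z)^2 .
\end{equation}
Moreover,
\begin{equation}\label{g asymptotic}
C_D\sum_{q\le z}g(q)\log q=\big(\tfrac12+o(1)\big)(\log z)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $g(p)=p^{-1}+O(p^{-2})$, Mertens' estimates give the first claim, as well as
\[
\sum_{q\mid D}g(q)q^{2/\log z}\le\exp\bigg(\sum_{p\le z}g(p)\Big(1+O\Big(\frac{\log p}{\log z}\Big)\Big)\bigg)\ll\log z .
\]
This implies~\eqref{Rankin}, because $\log2q\ll q^{1/\log z}\log z$, and $q^{1/\log z}>e^u$ when $q>z^u$.

Next, $\sum_qg(q)q^{-s}$ is the product of $\zeta(1+s)$ and an Euler product that converges absolutely for $\Re(s)>-\frac12$. Hence $\sum_{q\le t}g(q)=c\log t+O(1)$, where
\[
c=\prod_p\Big(1-\frac1p\Big)\big(1+g(p)\big)=\prod_p\Big(1+\frac1{(p-1)^3}\Big)^{-1}.
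\]
As $cC_D\to1$, partial summation gives~\eqref{g asymptotic}.
\end{proof}

By~\eqref{zero tail} and~\eqref{Rankin}, we have uniformly in $y$ and $a$
\begin{equation}\label{T bound}
T(y,a)\ll(\log z)^2 .
\end{equation}
To see that this order is attained, we evaluate $Z_\chi$ at bounded arguments.

\begin{lemma}\label{lem bounded}
There are functions $c_0(x)$ and $c_1(x)$ with the following property. If $\chi$ is primitive of squarefree conductor $q>1$, then for $x>0$ and $M\ge2$,
\begin{multline}\label{dual}
x^{1/2}Z_\chi(\log x)=e^{-1/x}\log q-\sum_{m\ge1}\Lambda(m)\chi(m)e^{-m/x}
-\sum_{m\le M}\frac{\Lambda(m)\overline\chi(m)}me^{-1/(mx)}\\
+c_0(x)+c_1(x)\chi(-1)+O\big(x^{1/4}M^{-1/4}(\log qM)^2\big).
\end{multline}
Furthermore, as $q\to\infty$ we have, uniformly in $\chi$,
\begin{equation}\label{cosh}
\sum_{\gamma_\chi}\frac\pi{\cosh(\pi\gamma_\chi)}\sim\frac12\log q .
\end{equation}
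\end{lemma}

\begin{proof}
With $\mathfrak a=(1-\chi(-1))/2$, the functional equation reads
\[
-\frac{L'}L(s,\chi)=\log\frac q\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac{s+\mathfrak a}2\Big)
+\frac12\frac{\Gamma'}\Gamma\Big(\frac{1-s+\mathfrak a}2\Big)+\frac{L'}L(1-s,\overline\chi).
\]
Under our hypothesis, $\sum_{m\le t}\Lambda(m)\overline\chi(m)\ll t^{1/2}(\log qt)^2$. By partial summation, on $\Re(s)=\frac14$ we have
\[
\frac{L'}L(1-s,\overline\chi)=-\sum_{m\le M}\Lambda(m)\overline\chi(m)m^{s-1}+O\big(|s|M^{-1/4}(\log qM)^2\big).
\]
We substitute these formulas in~\eqref{exact} and use $\frac1{2\pi i}\int_{(1/4)}\Gamma(s)t^s\,ds=e^{-1/t}$. The contribution of $\log\pi$ and of the gamma factors depends only on $x$ and $\chi(-1)$. This proves~\eqref{dual}.

Now let $w(v):=\exp(-\frac v2-e^{-v})$. The substitution $\xi=e^{-v}$ shows that
\begin{equation}\label{w}
\int_{\mathbb R}w(v)e^{itv}\,dv=\Gamma(\tfrac12-it),\qquad\int_{\mathbb R}w(v)^2\,dv=\frac12 .
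\end{equation}
So the left-hand side of~\eqref{cosh} equals $\int_{\mathbb R}Z_\chi(v)w(v)\,dv$. Taking $M=(\log q)^8$ in~\eqref{dual} shows that $Z_\chi(v)=w(v)\log q+O_v(\log_2q)$ for large $q$. Since $Z_\chi(v)\ll\log q$ uniformly in $v$, dominated convergence gives~\eqref{cosh}.
\end{proof}

To pass from bounded to large arguments we use the box principle, in a form that produces many solutions (compare~\cite[Lemma 2.4]{RS} and~\cite{FM}).

\begin{lemma}\label{lem box}
Let $\lambda_1,\dots,\lambda_N$ be real, let $h>0$, and let $J$ and $K$ be positive integers. There is a set $\Y\subset\{h,2h,\dots,KJ^Nh\}$ with $K$ elements such that
\[
\big|e^{i\lambda_j(y-y')}-1\big|\le\frac{2\pi}J\qquad(y,y'\in\Y,\ 1\le j\le N).
\]
\end{lemma}

\begin{proof}
Cut $[0,1)^N$ into $J^N$ equal boxes. As $y$ takes its $KJ^N$ values, the point $(\lambda_jy/2\pi)_{j\le N}\bmod1$ falls into one of these boxes at least $K$ times.
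\end{proof}

The next two propositions produce large values of $T$ of each sign.

\begin{proposition}\label{prop class one}
For each large $z$ there exists $y\ge z^2/2$ such that $\log_2y\le(2+o(1))\log z$ and
\[
C_DT(y,1)\ge\Big(\frac1{4\sqrt\pi}-o(1)\Big)(\log z)^2 .
\]
\end{proposition}

\begin{proof}
By~\eqref{w},
\begin{equation}\label{T star}
T^*(y):=\int_{\mathbb R}T(y+v,1)w(v)\,dv
=\sum_{q\mid D}\frac1{\kappa(q)}\ssum_{\chi\bmod q}\sum_{\gamma_\chi}\frac{\pi e^{i\gamma_\chi y}}{\cosh(\pi\gamma_\chi)} .
\end{equation}
This function is real and even, and it is $O((\log z)^2)$ by~\eqref{T bound}. We apply Lemma~\ref{lem box} with $h=z^2$ and $J=K=\lceil\log z\rceil$ to those ordinates in~\eqref{T star} that have $q\le z$ and $|\gamma_\chi|\le\log z$. Their number is $N\ll z^2(\log z)^2$. For the resulting set $\Y$,
\[
\frac1{K^2}\sum_{y,y'\in\Y}T^*(y-y')
=\sum_{q\mid D}\frac1{\kappa(q)}\ssum_{\chi\bmod q}\sum_{\gamma_\chi}\frac\pi{\cosh(\pi\gamma_\chi)}
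\bigg|\frac1K\sum_{y\in\Y}e^{i\gamma_\chi y}\bigg|^2 .
\]
Every term on the right is nonnegative. We keep only the selected ordinates, for which the last factor is at least $(1-2\pi/J)^2$. All squarefree $q\le z$ divide $D$, so~\eqref{zero tail}, \eqref{cosh} and~\eqref{g asymptotic} give
\[
\frac{C_D}{K^2}\sum_{y,y'\in\Y}T^*(y-y')\ge\big(\tfrac12-o(1)\big)C_D\sum_{q\le z}g(q)\log q
=\big(\tfrac14-o(1)\big)(\log z)^2 .
\]
The pairs $y=y'$ contribute $C_DT^*(0)/K\ll\log z$ to the left-hand side. Hence some $y_1=|y-y'|$ in $[z^2,z^2KJ^N]$ satisfies $C_DT^*(y_1)\ge(\frac14-o(1))(\log z)^2$.

In the integral defining $T^*(y_1)$, the range $|v|>z$ contributes $o(1)$ by~\eqref{T bound}. Since $w$ is positive with integral $\sqrt\pi$, the required inequality holds at $y=y_1+v$ for some $|v|\le z$. Finally, $\log y\ll N\log J+\log z\le z^{2+o(1)}$.
\end{proof}

\begin{proposition}\label{prop class two}
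Let $a$ be odd with $a\equiv2\bmod D/2$. For each large $z$ there exists $y\ge z^2$ such that $\log_2y\ll\log z\log_2z$ and $-T(y,a)\gg\log z$.
\end{proposition}

\begin{proof}
We first estimate $T(0,a)$. For a residue $m\bmod D/2$, let
\[
A(m):=\sum_{q\mid D/2}\frac1{\kappa(q)}\ssum_{\chi\bmod q}\chi(m)=\prod_{2<p\le z}A_p(m).
\]
Here $A_p(m)$ equals $1+g(p)$ if $m\equiv1\bmod p$, equals $1$ if $p\mid m$, and equals $1-1/\kappa(p)$ otherwise. Thus $A(m)>0$ for all $m$. Also $A(\pm2)\ll1$, while $A(1)\asymp\log z$ by Lemma~\ref{lem weights}.

Take $x=1$ and $M=(\log z)^{12}$ in~\eqref{dual}, multiply by $\overline\chi(2)/\kappa(q)$, and sum over $\chi$ and $q\mid D/2$. The error terms add up to $O(1)$ by~\eqref{Rankin}. For $q=1$ the formula~\eqref{dual} holds trivially with error $O(\log M)$. The sum of $\overline\chi(2)$ over the primitive characters modulo $q$ is $\mu(q)$. Writing $\overline2$ for the inverse of $2$ modulo $D/2$, we obtain
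\begin{multline*}
T(0,a)=\frac1e\sum_{q\mid D/2}\frac{\mu(q)\log q}{\kappa(q)}
-\sum_{m\ge1}\Lambda(m)e^{-m}A(\overline2m)
-\sum_{m\le M}\frac{\Lambda(m)}me^{-1/m}A(2m)\\
+c_0(1)A(2)+c_1(1)A(-2)+O(\log M).
\end{multline*}
The first sum is $O(1)$, and the next two have nonnegative terms. Keeping only $m=2$ in the second sum gives
\begin{equation}\label{T zero}
T(0,a)\le-e^{-2}(\log2)A(1)+O(\log_2z).
\end{equation}

Now let $u=2\log_2z$. We apply Lemma~\ref{lem box} with $h=z^2$, $K=2$ and $J=\lceil e^u\rceil$ to those ordinates in $T$ that have $q\le z^u$ and $|\gamma_\chi|\le u$. Their number is at most $z^{3u}$. The distance $y$ between the two elements of $\Y$ then satisfies $y\ge z^2$ and $\log_2y\ll u\log z$. In $T(y,a)-T(0,a)$, consider separately the selected ordinates, those with $|\gamma_\chi|>u$, and those with $q>z^u$. By~\eqref{zero tail} and~\eqref{Rankin}, each group contributes $O(e^{-u}(\log z)^2)=O(1)$. The proposition now follows from~\eqref{T zero}.
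\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm main} and~\ref{thm precise}]
By Lemma~\ref{lem prime powers}, it suffices to prove~\eqref{negative} and~\eqref{positive} with no condition on the parity of $n$. Let $\ell(t)$ be either $(\log_3t)^2$ or $\log_3t/\log_4t$, and let $n_0$ be a large constant. If $\log X\ge z^2/2$ then $D=X^{o(1)}$, and comparison with an integral gives
\begin{equation}\label{comparison}
D\sum_{\substack{n\ge n_0\\n\equiv a\bmod D}}n^{3/2}\ell(n)e^{-n/X}=\Big(\frac{3\sqrt\pi}4+o(1)\Big)X^{5/2}\ell(X).
\end{equation}

Suppose that~\eqref{negative} fails. Then for some $0<c<1/(4\pi)$ we have $E_3(n)\ge-cn^{3/2}(\log_3n)^2$ for all large $n$. By Proposition~\ref{prop GRH}, $\GRHs$ holds. Let $X=e^y$ with $y$ as in Proposition~\ref{prop class one}, so that $\log z\ge(\frac12-o(1))\log_3X$. Lemma~\ref{lem progression} gives
\[
D\sum_{n\equiv1\bmod D}E_3(n)e^{-n/X}\le-\Big(\frac3{16\sqrt\pi}-o(1)\Big)X^{5/2}(\log_3X)^2 .
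\]
Comparing with~\eqref{comparison} and letting $z\to\infty$, we find that $c\ge1/(4\pi)$, a contradiction.

Suppose next that~\eqref{positive} fails. Then for each $c>0$ we have $E_3(n)\le cn^{3/2}\log_3n/\log_4n$ for all large $n$, and again $\GRHs$ holds. Let $X=e^y$ with $a$ and $y$ as in Proposition~\ref{prop class two}. From $\log_3X\ll\log z\log_2z$ we get $\log z\gg\log_3X/\log_4X$, and so Lemma~\ref{lem progression} gives
\[
D\sum_{n\equiv a\bmod D}E_3(n)e^{-n/X}\gg X^{5/2}\,\frac{\log_3X}{\log_4X}
\]
with an absolute constant. For small $c$ this contradicts~\eqref{comparison}. This proves Theorem~\ref{thm precise}, which contains Theorem~\ref{thm main}.
\end{proof}

\section{Two primes and mean squares of sums over zeros}\label{sec two}

We keep the notation $z$ and $D$, and we put $Q:=e^z$, so that $D\le Q^2$. Let $\Q$ be the set of squarefree $q\in(Q^{1/2},Q]$ that are coprime to $D$. Each $q\in\Q$ has at most $z/\log z$ prime factors, all larger than $z$. It therefore has at least $q(1-2/\log z)\ge q/2$ primitive characters.

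By inclusion--exclusion, $(t,2t]$ contains $t\phi(D)/D+O(2^{\pi(z)})$ integers coprime to $D$, of which $O(t/z)$ are not squarefree. Since $2^{\pi(z)}=Q^{o(1)}$ and $\phi(D)/D\asymp1/\log z$, a dyadic decomposition gives
\begin{equation}\label{moduli}
\sum_{q\in\Q}\frac1q\gg\frac z{\log z}.
\end{equation}

We test $E_2(n)$ on the multiples of $D$, by means of the sums
\[
S(X,\chi):=D\sum_{n\equiv0\bmod D}E_2(n)\chi(n)e^{-n/X}.
\]

\begin{lemma}\label{lem twist}
If $\chi$ is primitive of conductor $q\in\Q$ and $X\ge2$, then
\[
S(X,\chi)=-2X^{3/2}\,\frac{\mu(q)}{\phi(q)}\,\frac D{\phi(D)}\,Z_\chi(\log X)+O\big(Q^9X^{5/4}\big).
\]
\end{lemma}

\begin{proof}
Expanding $\chi$ and the condition $D\mid n$ in additive characters, we have
\[
\tau(\overline\chi)S(X,\chi)=\sum_{d\mid D}\ \ssum_{a\bmod q}\ \ssum_{b\bmod d}\overline\chi(a)\,\E_2\Big(X,\frac aq+\frac bd\Big)
=\sum_{d\mid D}\chi(d)\ssum_{c\bmod qd}\overline\chi(c)\,\E_2\Big(X,\frac c{qd}\Big),
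\]
where $c=ad+bq$. We insert Lemma~\ref{lem linear} with $r=qd$. The sum over $c$ selects, with a factor $\phi(qd)$, the character modulo $qd$ induced by $\chi$. The Gauss sum of its conjugate is $\mu(d)\overline\chi(d)\tau(\overline\chi)$. Hence
\[
S(X,\chi)=-2X^{3/2}Z_\chi(\log X)\sum_{d\mid D}\frac{\mu(qd)\mu(d)}{\phi(qd)}+O\big((qD)^3X^{5/4}\big).
\]
The claim follows, as $\sum_{d\mid D}1/\phi(d)=D/\phi(D)$ and $qD\le Q^3$.
\end{proof}

To use this we need a lower bound for $Z_\chi(\log X)$ when $X$ is a large but bounded power of $Q$. We obtain it from the positivity of Fej\'er's kernel, as is done for integrals of Montgomery's pair correlation function in~\cite{Go,CCCM}. A related use of positivity for Dirichlet $L$-functions appears in~\cite{BF}.

\begin{lemma}\label{lem mean square}
There is an absolute constant $B>42$ such that for large $z$ and all $q\in\Q$,
\[
\ssum_{\chi\bmod q}\int_{40z}^{Bz}|Z_\chi(y)|^2\,dy\gg qz^2 .
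\]
\end{lemma}

\begin{proof}
We first work with
\[
U_\chi(y):=\sum_{\gamma_\chi}e^{-\gamma_\chi^2}e^{i\gamma_\chi y},
\qquad
I(Y):=\ssum_{\chi\bmod q}\int_{-Y}^Y|U_\chi(y)|^2\,dy .
\]
The function $|U_\chi|$ is even. For real $v$ and $Y>0$,
\begin{equation}\label{Fejer}
\int_{-Y}^Y\Big(1-\frac{|y|}Y\Big)|U_\chi(v+y)|^2\,dy
=Y\sum_{\gamma,\gamma'}e^{-\gamma^2-\gamma'^2}e^{i(\gamma-\gamma')v}
\Big(\frac{\sin((\gamma-\gamma')Y/2)}{(\gamma-\gamma')Y/2}\Big)^2,
\end{equation}
where $\gamma$ and $\gamma'$ run over the $\gamma_\chi$, and the last factor is $1$ when $\gamma=\gamma'$. For $t\ge2$, the number of ordinates in $[-t,t]$ is $\frac t\pi\log\frac{qt}{2\pi e}+O(\log qt)$. This is $\gg z$ when $t$ is a large absolute constant. Taking $v=0$ in~\eqref{Fejer} and keeping the diagonal terms, we get
\begin{equation}\label{I lower}
I(Y)\gg qzY\qquad(Y>0).
\end{equation}

For a matching upper bound, let $f(t):=e^{-t^2/4}/(2\sqrt\pi)$. Weil's explicit formula~\cite[Theorem 12.13]{MV2} gives
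\[
U_\chi(y)=f(y)\log q-\sum_{m\ge1}\frac{\Lambda(m)}{m^{1/2}}\big(\chi(m)f(\log m-y)+\overline\chi(m)f(\log m+y)\big)+O(1),
\]
where $O(1)$ accounts for the archimedean term. Suppose that $0\le y\le z/4$, so that $y<\frac12\log q$. The terms involving $\overline\chi$ then contribute $O(1)$. So do those with $m\ge q$, for which $\log m-y\ge\frac12\log m$. By orthogonality of characters,
\[
\ssum_{\chi\bmod q}|U_\chi(y)|^2\ll q\Big(z^2f(y)^2+\sum_{m<q}\frac{\Lambda(m)^2}mf(\log m-y)^2+1\Big)
\ll q\big(z^2f(y)^2+y+1\big).
\]
Thus $I(z/4)\ll qz^2$. Now the right-hand side of~\eqref{Fejer} is largest at $v=0$. Taking $Y=z/4$ there, we see that every interval of length $z/4$ contributes at most $2I(z/4)$ to the integrals defining $I$. Therefore
\begin{equation}\label{I upper}
I(Y)\ll qzY\qquad(Y\ge z/4).
\end{equation}
By~\eqref{I lower} and~\eqref{I upper}, for a large absolute constant $B$ we have
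\begin{equation}\label{U lower}
\ssum_{\chi\bmod q}\int_{41z}^{(B-1)z}|U_\chi(y)|^2\,dy=\frac{I((B-1)z)-I(41z)}2\ge qz^2 .
\end{equation}

It remains to return to $Z_\chi$. By Stirling's formula, $e^{-t^2}/\Gamma(\frac12+it)$ is a Schwartz function. So it equals $\int_{\mathbb R}\eta(v)e^{-itv}\,dv$ for a Schwartz function $\eta$, and then $U_\chi(y)=\int_{\mathbb R}\eta(v)Z_\chi(y-v)\,dv$. The Cauchy--Schwarz inequality and the bound $Z_\chi\ll z$ give
\[
|U_\chi(y)|^2\ll\int_{-z}^z|\eta(v)|\,|Z_\chi(y-v)|^2\,dv+1 .
\]
Inserting this in~\eqref{U lower} proves the lemma, since the term $1$ contributes only $O(qz)$.
\end{proof}

\begin{proposition}\label{prop binary}
For each large $z$ there exists $X\in[Q^{40},Q^B]$ such that
\[
V:=\sum_{q\in\Q}\ \ssum_{\chi\bmod q}|S(X,\chi)|^2\gg X^3(\log X)^2\log_2X .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem mean square} and~\eqref{moduli}, there exists $y\in[40z,Bz]$ with
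\[
\sum_{q\in\Q}\frac1{q^2}\ssum_{\chi\bmod q}|Z_\chi(y)|^2\gg\frac{z^2}{\log z}.
\]
Put $X=e^y$ and apply Lemma~\ref{lem twist}. There are at most $Q^2$ characters, so the squares of the error terms add up to $O(Q^{20}X^{5/2})=O(X^3)$. Since $D/\phi(D)\asymp\log z$, the squares of the main terms add up to $\gg X^3z^2\log z$. The result follows, because $z\asymp\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm binary}]
Let $\Phi(t):=t^{1/2}\log t\,(\log_2t)^{1/2}$. By Lemma~\ref{lem prime powers}, it suffices to derive a contradiction from the assumption that $E_2(n)=o(\Phi(n))$ as $n\to\infty$. This assumption implies $\GRHs$ by Proposition~\ref{prop GRH}, so we may take $X$ and $V$ as in Proposition~\ref{prop binary}. It also implies that, for each fixed $\eps>0$ and all large $z$,
\[
|E_2(n)|\le\eps(j+1)\Phi(X)\qquad\big(j\ge0,\ jX<n\le(j+1)X\big).
\]
The large sieve~\cite[Theorem 7.13]{IK} states that, when $l$ runs over $N$ consecutive integers,
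\[
\sum_{q\le Q}\ \ssum_{\chi\bmod q}\Big|\sum_la_l\chi(l)\Big|^2\le(N+Q^2)\sum_l|a_l|^2 .
\]
In $S(X,\chi)$ we write $n=Dl$, noting that $|\chi(D)|=1$, and we split the sum into the ranges $jX<n\le(j+1)X$. Each range contains $O(X/D)$ values of $l$, and $Q^2\le X/D$. By Minkowski's inequality and the large sieve,
\[
V^{1/2}\ll D\sum_{j\ge0}e^{-j}\,\frac XD\,\eps(j+1)\Phi(X)\ll\eps X\Phi(X),
\]
with an absolute implied constant. On the other hand, Proposition~\ref{prop binary} gives $V^{1/2}\gg X\Phi(X)$. This is a contradiction when $\eps$ is small enough.
\end{proof}

\end{document}
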